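\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}

\title{Rigidity and Frobenius Structure by Elementary Patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short, elementary proof of a theorem of Crew
\cite[thm.~3]{crew}. Consider a rigid regular singular connection on
an open subset of $\P^1$, with exponents in $\frac1N\bZ$. If its
singular points are distinct modulo $p$ and it is overconvergent, then
it has a $q$th-power Frobenius structure for every power $q$ of $p$
congruent to $1$ modulo $N$. We obtain the full statement, for every
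$p$ and every complete discretely valued field of mixed characteristic
(theorem \ref{thm:frobenius} below). Two of the original hypotheses,
irreducibility and a non-Liouville condition, are not used.

Crew first shows that rigidity persists in the category of
overconvergent isocrystals, and then compares the connection with its
Frobenius pullback over the Robba rings. His proof draws on Katz's
cohomological criterion \cite{katz}, finiteness and duality in rigid
cohomology, the Christol--Mebkhout index formula, Christol's transfer
theorem and a comparison of differential Galois groups. We use none of
these. Instead we make the Frobenius pullback algebraic, so that the
definition of rigidity applies to it directly. In a singular disk with
parameter $x$, the pullback by $x\mapsto x^q$ is meromorphic, and near
the boundary Taylor's formula identifies it with any other Frobenius
pullback. One application of the contraction principle patches these
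local pullbacks into an algebraic connection. Its singularities need
only be examined over \emph{formal} Laurent series, so the $p$-adic
convergence of solutions at a singular point never comes up. All the
$p$-adic analysis needed for theorem \ref{thm:frobenius} is proved
here. Apart from definitions, its proof quotes only three textbook
facts about regular singularities.

The ingredients have a history. The plan of applying complex rigidity
directly, without cohomology, is due to Salinier \cite{salinier} for
the Gauss equation, and was extended to rigid equations by
Vargas-Montoya \cite{vargas}. The latter treats scalar operators over
$\mathbb{Q}$ at primes of good reduction, and does not have to assume
overconvergence. He obtains a Frobenius matrix over the field of
analytic elements, for a power of $p$ that also depends on the field
of definition of the singular points. Esnault and Groechenig
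\cite{eg1,eg2} treat any dimension. In \cite{eg2} they glue local
Frobenius pullbacks of logarithmic connections over the Witt vectors
of a finite field of odd characteristic, and use the topology of a
moduli stack to get a Frobenius structure for some power of $p$. Abe
and Yu \cite{abe-yu} construct such pullbacks on analytic moduli
spaces. Our lemma \ref{lemma:factor} is a form of $p$-adic Birkhoff
factorization (compare \cite{christol} and \cite[\S4.5]{fvdp}), proved
in the manner of Cartan's matrix lemma. Lemma \ref{lemma:taylor} is
standard, and the liftings $x\mapsto x^q$ and the final computation
with Jordan blocks are those of \cite{crew}. Our contribution is to
reduce the whole theorem to these few matrix computations, with no
integral model, logarithmic extension, moduli space or GAGA theorem.

\section{Classical and Formal Rigidity}
\label{sec:rigidity}

In this section $K$ is any field of characteristic zero. Let $t$ be
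the coordinate of $\P^1_K$, let $S\subset\P^1(K)$ be a finite set
containing $\infty$, and put $U=\P^1_K\setminus S$. As local
parameters we take $x_\infty=1/t$, and $x_s=t-s$ for the other
$s\in S$. The ring of functions on $U$ is the principal ideal domain
\[
  A=K[x_s^{-1}:s\in S].
\]
A module with connection $M$ on $U$ can therefore be written
$(A^n,d+\omega)$, where $\omega$ is a \emph{connection matrix} over
$A$, i.e.\ an $n\times n$ matrix of $1$-forms. Over this or any other
ring of functions $\Lambda$, a change of basis $g\in\GL_n(\Lambda)$
replaces $\omega$ by
\[
  \omega[g]=g^{-1}\omega g+g^{-1}dg,
\]
and we call $\omega$ and $\omega[g]$ \emph{equivalent over $\Lambda$}.
Note that $\omega[gh]=(\omega[g])[h]$.

A constant matrix is \emph{nonresonant} if no two of its eigenvalues
differ by a nonzero integer. The three classical facts we need are the
following; see \cite[III.8]{dgs} and \cite[ch.~3, 5, 6]{vdps}.
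\begin{itemize}
\item[(a)] If $\omega$ is regular singular at $s$ with exponents in
  $K$, it is equivalent over $K((x_s))$ to $R_s\,dx_s/x_s$, where
  $R_s\in\Mat_n(K)$ is nonresonant and in Jordan form. The eigenvalues
  of $R_s$ are the exponents, modulo $\bZ$.
\item[(b)] Over $\bC$, if a meromorphic connection matrix has at most
  a simple pole at $s$, with nonresonant residue $R$, its local
  monodromy at $s$ is conjugate to $\exp(-2\pi iR)$.
\item[(c)] Over $\bC$, two regular singular connections on $U$ with
  isomorphic local systems are isomorphic.
\end{itemize}

A complex local system is \emph{rigid} if the conjugacy classes of its
local monodromies determine it up to isomorphism \cite{katz}. As in
\cite{crew}, a regular singular $M$ is called rigid if it has a model
over a finitely generated subfield $K_0\subset K$ whose local system,
for some embedding $\iota:K_0\to\bC$, is rigid. Our first lemma
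transports this definition back to $K$.

\begin{lemma}\label{lemma:formal}
  Suppose $(A^n,d+\omega)$ is regular singular with exponents in $K$,
  and rigid. If a connection matrix $\omega'$ over $A$ is equivalent
  to $\omega$ over $K((x_s))$ for every $s\in S$, it is equivalent to
  $\omega$ over $A$.
\end{lemma}
\begin{proof}
  By (a) we have $\omega[g_s]=\omega'[g'_s]=R_s\,dx_s/x_s$ with
  $g_s,g'_s\in\GL_n(K((x_s)))$. Truncating $g_s$ and $g'_s$ at a high
  order multiplies them on the right by elements of
  $1+x_s\Mat_n(K[[x_s]])$. After truncation they lie in $\GL_n(K(t))$,
  and $\omega[g_s]$, $\omega'[g'_s]$ still have at most a simple pole
  at $s$, with residue $R_s$.

  Only finitely many elements of $K$ are now involved. Since $\iota$
  extends to any finitely generated extension of $K_0$, we may replace
  $K$ by such an extension, and so assume that $K\subset\bC$ and that
  the local system of $\omega$ is rigid. By (b), $\omega$ and
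  $\omega'$ have conjugate local monodromies. By rigidity and (c), the
  linear equation
  \begin{equation}\label{eq:horizontal}
    dg+\omega g=g\omega'
  \end{equation}
  has a solution $g\in\GL_n(A\otimes_K\bC)$.

  Write $g=\sum c_jh_j$ with $h_j\in\Mat_n(A)$ and with the
  $c_j\in\bC$ linearly independent over $K$. Each $h_j$ solves
  \eqref{eq:horizontal}. The polynomial $\det(\sum z_jh_j)$ in the
  $z_j$ is nonzero and $K$ is infinite, so some $K$-linear combination
  $h$ of the $h_j$ has $\det h\ne0$. The logarithmic derivative of
  $\det h$ is $\mathrm{tr}(\omega'-\omega)$, which has no pole on $U$.
  Hence $\det h$ has no zero on $U$, so $h\in\GL_n(A)$ and
  $\omega'=\omega[h]$.
\end{proof}

\section{Patching}
\label{sec:patching}

From now on $K$ is the fraction field of a complete discrete valuation
ring $\V$ of mixed characteristic $p$, with uniformizer $\pi$. Let $M$
be a module with connection on $U=\P^1_K\setminus S$, with $S$ finite.
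We may suppose $S$ nonempty, since a connection on all of $\P^1_K$ is
trivial. Our hypotheses are numbered to match those of \cite{crew},
where our $M$ is written $M_K$. The first is in force throughout.
\begin{description}
\item[C1] The points of $S$ are $K$-rational and have distinct
  reductions.
\end{description}
After an automorphism of $\P^1_\V$ we have $\infty\in S$, and we use
the notation of section \ref{sec:rigidity}. The other points of $S$
then lie in $\V$ and their differences are units, so that
\begin{equation}\label{eq:integral}
  x_{s'}^{-1}\in\V[[x_s]]\qquad\text{for }s'\ne s.
\end{equation}

Fix $0<r<1$. Let $B_s$ be the Banach algebra of series
$b=\sum_{i\in\bZ}c_ix_s^i$ over $K$ such that $|c_i|r^i\to0$ as
$|i|\to\infty$, with norm $|b|=\max|c_i|r^i$. We write
$\mathrm{pp}_s(b)=\sum_{i<0}c_ix_s^i$ for the principal part of $b$.
Let $B_s^+\subset B_s$ be the subring of power series, and put
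$L_s=B_s^+[x_s^{-1}]$. Thus $L_s$ is a subring both of $B_s$ and of
$K((x_s))$.

Every $f\in A$ has a partial fraction decomposition
\begin{equation}\label{eq:partial}
  f=c+\sum_{s\in S}\sum_{i\ge1}c_{s,i}x_s^{-i}.
\end{equation}
By \eqref{eq:integral}, the expansion of $f$ at $s$ lies in
$\V[[x_s]][1/\pi,1/x_s]\subset L_s$ and has principal part
$\sum_ic_{s,i}x_s^{-i}$. It follows that the largest of the norms of
these expansions is
\[
  |f|_r=\max_{s,i}\,(|c|,\ |c_{s,i}|r^{-i}).
\]
The completion $A_r$ of $A$ for this norm is the Banach algebra of all
sums \eqref{eq:partial} with $|c_{s,i}|r^{-i}\to0$. These are the
analytic functions on the complement of the disks $|x_s|<r$. Expansion
at $s$ extends to a homomorphism $A_r\to B_s$ of norm $1$ that
commutes with $d$, and the formula for the principal part remains
true. The rings $A_r$ increase with $r$, and their union is the dagger
algebra $A^\dagger$. We put $M^\dagger=M\otimes_AA^\dagger$.

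Call $r$ \emph{generic} if it is not a rational power of $|\pi|$.
There are generic $r$ arbitrarily close to $1$.

\begin{lemma}\label{lemma:factor}
  Suppose $r$ is generic and $T_s\in\GL_n(B_s)$ for $s\in S$. There is
  an $H\in\GL_n(A_r)$ such that $T_sH\in\GL_n(L_s)$ for all $s\in S$.
\end{lemma}
\begin{proof}
  We first reduce to the case $|T_s-1|<1$. Since $r$ is generic, the
  nonzero terms of a series in $B_s$ have distinct norms. Every
  nonzero element is therefore a monomial times $1+u$ with $|u|<1$,
  and $B_s$ is a field. By Gaussian elimination $T_s=E\Delta$, where
  $\Delta=\mathrm{diag}(\det T_s,1,\dots,1)$ and $E$ is a product of
  elementary matrices $1+be_{ij}$ with $i\ne j$. Form $\Delta_0$ by
  replacing $\det T_s$ by its dominant monomial, and $E_0$ by
  truncating each $b$ to a Laurent polynomial. Then
  $E_0\Delta_0\in\GL_n(L_s)$. As the truncations get longer,
  $(E_0\Delta_0)^{-1}T_s$ tends to $\Delta_0^{-1}\Delta$, and
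  $|\Delta_0^{-1}\Delta-1|<1$. The assertion is unchanged if $T_s$ is
  multiplied on the left by an element of $\GL_n(L_s)$, so we may
  assume $T_s=1+u_s$ with $|u_s|<1$.

  A principal part can be regarded as an element of $A_r$, and
  $|\mathrm{pp}_s(b)|_r\le|b|$. By the contraction principle, the
  equation
  \[
    H=1-\sum_{s\in S}\mathrm{pp}_s(u_sH)
  \]
  has a solution in $\Mat_n(A_r)$. It satisfies $|H-1|_r<1$, so it is
  invertible. Taking principal parts at $s$ gives
  $\mathrm{pp}_s(H+u_sH)=0$, that is, $T_sH\in\Mat_n(B_s^+)$. As
  $|T_sH-1|<1$, this matrix is invertible over $B_s^+$.
\end{proof}

\begin{prop}\label{prop:patch}
  Suppose $r$ is generic, and let $\eta$ be a connection matrix over
  $A_r$. Suppose that for each $s\in S$ it is equivalent over $B_s$ to
  a connection matrix $\eta_s$ over $L_s$. Then there is a connection
  matrix $\omega'$ over $A$ that is equivalent to $\eta$ over $A_r$,
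  and to $\eta_s$ over $K((x_s))$ for every $s\in S$.
\end{prop}
\begin{proof}
  Write $\eta=\eta_s[T_s]$, take $H$ as in lemma \ref{lemma:factor},
  and set $\omega'=\eta[H]$. The expansion of $\omega'$ at $s$ is
  $\eta_s[T_sH]$, with $T_sH\in\GL_n(L_s)$. This gives the equivalence
  over $K((x_s))$. It also shows that the entries of $\omega'/dt$ have
  finite principal part at every $s$, so they lie in $A$.
\end{proof}

The $p$-adic rigidity statement of \cite[thm.~2]{crew} follows at
once. We record it, although the next section does not depend on it.
The hypotheses of \cite{crew} do force the exponents to lie in $K$,
since at each point their differences lie in $\bZ_p$ and their sum
lies in $K$.

\begin{thm}\label{thm:p-adic}
  Suppose \textbf{\emph{C1}} holds, and $M$ is regular singular with
  exponents in $K$, and rigid. Let $P$ be a finite locally free
  $A^\dagger$-module with connection that is isomorphic to $M^\dagger$
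  over the Robba ring at each $s\in S$. Then $P\simeq M^\dagger$.
\end{thm}
\begin{proof}
  The module $P$ is free, since it comes from a connected affinoid in
  $\P^1$, whose ring of functions is principal \cite[ch.~2]{fvdp}. Let
  $\eta$ be its connection matrix. An element of the Robba ring at $s$
  lies in $B_s$ for all $r$ near $1$, so proposition \ref{prop:patch}
  applies with $\eta_s=\omega$. By lemma \ref{lemma:formal}, the
  resulting $\omega'$ is equivalent to $\omega$ over $A$.
\end{proof}

\section{Frobenius Structure}
\label{sec:frobenius}

Write $\omega=G\,dt$, let $D$ be the operator $F\mapsto dF/dt+GF$ on
$\Mat_n(A)$, and put $G_m=D^m(1)/m!$. The columns of $G_m$ are the
images of the basis vectors under $\nabla(d/dt)^m/m!$. The remaining
hypotheses are as follows; the first is the usual convergence
condition on the Taylor series of the connection
\cite[\S\S2.2, 2.5]{berthelot}.
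\begin{description}
\item[C2] $M^\dagger$ is overconvergent: for every $0<\lambda<1$ we
  have $|G_m|_\rho\lambda^m\to0$ for all $\rho<1$ close enough to $1$.
\item[C3$'$] $M$ is regular singular.
\item[C4] All exponents of $M$ are rational numbers.
\end{description}
Condition \textbf{C3} of \cite{crew} is \textbf{C3$'$} together with a
condition on the exponents of $\mathit{End}(M)$ that we do not need.

Let $q$ be a power of $p$, and let $\sigma:\V\to\V$ lift the
$q$th-power map of the residue field. It preserves units and fixes
$p$, so it preserves absolute values. For $f\in A^\dagger$ let
$|f|_1=\lim_{r\to1}|f|_r$, the largest absolute value of a coefficient
in \eqref{eq:partial}. By a \emph{lifting} of Frobenius we mean a
$\sigma$-semilinear ring homomorphism $\phi:A\to A^\dagger$ such that
$|\phi(f)-f^q|_1<1$ whenever $|f|_1\le1$. It is enough to check this
for the generators $f=x_s^{-1}$. Given $\phi$ and $\rho<1$, for all
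$r$ close enough to $1$ we have $|\phi(x_s^{-1})|_r\le\rho^{-1}$ for
every $s$, and hence
\begin{equation}\label{eq:bound}
  |\phi(f)|_r\le|f|_\rho\qquad\text{for all }f\in A.
\end{equation}
In particular $\phi$ extends to $A^\dagger$. The pullback
$\phi^*M^\dagger$ has connection matrix
$\phi^*\omega=\phi(G)\,d\phi(t)$, and a \emph{$q$th-power Frobenius
structure} is an isomorphism $\phi^*M^\dagger\simeq M^\dagger$. It is
well known that the pullback does not depend on the lifting. We
include the proof, which is our only use of \textbf{C2}.

\begin{lemma}\label{lemma:taylor}
  Suppose \textbf{\emph{C2}} holds. For any two liftings $\phi$ and
  $\psi$, the matrices $\phi^*\omega$ and $\psi^*\omega$ are
  equivalent over $A_r$ for all $r$ close enough to $1$.
\end{lemma}
\begin{proof}
  Put $\delta=\psi(t)-\phi(t)$, and choose
  $|\delta|_1<\lambda<\rho<1$ with $|G_m|_\rho\lambda^m\to0$. Take $r$
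  so close to $1$ that $|\delta|_r\le\lambda$ and \eqref{eq:bound}
  holds for both liftings. Then
  \[
    T=\sum_{m\ge0}\phi(G_m)\delta^m
  \]
  converges in $\Mat_n(A_r)$. For $f\in A$ we have
  $\psi(f)=\sum_j\phi(f^{(j)}/j!)\delta^j$. Indeed the series
  converges because $|f^{(j)}/j!|_\rho\le\rho^{-j}|f|_\rho$, and the
  two sides are ring homomorphisms that agree on $K[t]$. The Leibniz
  rule $D^kF/k!=\sum_{m+j=k}G_mF^{(j)}/j!$ now gives
  \begin{equation}\label{eq:taylor}
    T\psi(F)=\sum_{k\ge0}\phi(D^kF/k!)\,\delta^k
    \qquad\text{for }F\in\Mat_n(A).
  \end{equation}
  Taking $F=G_m$ we find
  \[
    T\sum_m\psi(G_m)(-\delta)^m
    =\sum_{k,m}\binom{k+m}{m}\phi(G_{k+m})\,\delta^k(-\delta)^m=1,
  \]
  so $T$ is invertible. Finally $DG_m=(m+1)G_{m+1}=D^mG/m!$, so
  termwise differentiation and \eqref{eq:taylor} with $F=G$ give
  \[
    dT+(\phi^*\omega)T
    =\sum_m\phi(DG_m)\,\delta^m\,(d\phi(t)+d\delta)
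    =T\psi(G)\,d\psi(t).
  \]
  This says that $\psi^*\omega=(\phi^*\omega)[T]$.
\end{proof}

Each $s\in S$ has a lifting $\phi_s$ adapted to it, given on $K[t]$ by
\[
  \phi_\infty(t)=t^q,\qquad
  \phi_s(t)=\sigma(s)+(t-s)^q\quad(s\ne\infty).
\]
In fact $\phi_s(t)\equiv t^q$ modulo $\pi\V[t]$, so for $s'\ne\infty$
we have $\phi_s(x_{s'})=x_{s'}^q(1+v)$ with $v\in A$ and $|v|_1<1$.
This is a unit of $A^\dagger$, so $\phi_s$ extends to $A$ and is a
lifting. For $f\in A$, the expansion of $\phi_s(f)$ at $s$ is obtained
from that of $f$ by the substitution
\begin{equation}\label{eq:substitution}
  \sum c_ix_s^i\longmapsto\sum\sigma(c_i)x_s^{qi},
\end{equation}
since the two procedures define ring homomorphisms $A\to B_s$ that
agree on $K[t]$. The substitution preserves $\V[[x_s]][1/\pi,1/x_s]$,
so the expansion of $\phi_s^*\omega$ at $s$ is a connection matrix
over $L_s$. We also write $\phi_s$ for the endomorphism
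\eqref{eq:substitution} of $K((x_s))$.

\begin{thm}\label{thm:frobenius}
  Suppose $M$ is rigid and satisfies \textbf{\emph{C1}},
  \textbf{\emph{C2}}, \textbf{\emph{C3$'$}} and \textbf{\emph{C4}}.
  Let $N$ be the least common denominator of its exponents. If
  $q\equiv1\pmod N$, then $\phi^*M^\dagger\simeq M^\dagger$ for every
  lifting $\phi$ of the $q$th-power Frobenius.
\end{thm}
\begin{proof}
  By lemma \ref{lemma:taylor} there is a generic $r$ such that
  $\phi^*\omega$ is equivalent over $A_r$ to every $\phi_s^*\omega$.
  Apply proposition \ref{prop:patch} with $\eta=\phi^*\omega$ and
  $\eta_s=\phi_s^*\omega$. We get a connection matrix $\omega'$ over
  $A$ that is equivalent to $\phi^*\omega$ over $A^\dagger$, and to
  $\phi_s^*\omega$ over $K((x_s))$ for each $s$. By lemma
  \ref{lemma:formal}, it remains to check that $\phi_s^*\omega$ and
  $\omega$ are equivalent over $K((x_s))$.

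  By (a) and \textbf{C4} there is a $g\in\GL_n(K((x_s)))$ with
  $\omega[g]=R_s\,dx_s/x_s$, where $R_s$ is in Jordan form with
  rational entries. Applying $\phi_s$, which fixes $R_s$, gives
  \[
    (\phi_s^*\omega)[\phi_s(g)]=qR_s\,\frac{dx_s}{x_s}.
  \]
  Consider a Jordan block $\alpha+J$ of $R_s$, with $J$ nilpotent. A
  constant change of basis turns $q\alpha+qJ$ into $q\alpha+J$. Since
  $q\equiv1\pmod N$, the number $(1-q)\alpha$ is an integer, and the
  scalar change of basis $x_s^{(1-q)\alpha}$ turns
  $(q\alpha+J)\,dx_s/x_s$ into $(\alpha+J)\,dx_s/x_s$. Thus
  $qR_s\,dx_s/x_s$ is equivalent to $R_s\,dx_s/x_s$, as required.
\end{proof}

The congruence on $q$ served only to match the Jordan blocks of $qR_s$
with those of $R_s$, eigenvalues being taken modulo $\bZ$. The same
proof therefore applies to any power $q$ of $p$ for which each local
monodromy of $M$ is conjugate to its $q$th power.

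\end{document}
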